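\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mL}{m_{\mathrm{LRO}}^{(\Lambda)}}

\begin{document}

\title[Flavor symmetry breaking in three dimensions]{Flavor symmetry breaking in the three-dimensional lattice SU(3) Nambu--Jona-Lasinio model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:}
We consider the lattice Nambu--Jona-Lasinio Hamiltonian for staggered fermions with $\mathrm{SU}(N)$ flavor symmetry. For $N=3$, Goto and Koma proved long-range order at strong coupling in spatial dimensions $\nu\ge5$, and left the physical dimension $\nu=3$ open. We obtain the following results at strong coupling:
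(i) The $\mathrm{SU}(3)$ model has long-range order in every dimension $\nu\ge3$, both at low temperatures and in the ground state. At non-zero temperatures, this range of dimensions is optimal.
(ii) Consequently, Nambu--Goldstone modes exist for all $\nu\ge3$.
(iii) For $N\ge4$, long-range order occurs whenever $\nu\ge 3N/2$.
The proof also gives nematic order for the spin-one biquadratic model on the cubic lattice. It combines the infrared bound with an uncertainty relation on seven sites and an energy bound obtained from a Markov chain of valence bonds. No machine computation is needed.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The Nambu--Jona-Lasinio (NJL) model \cite{NJL} describes quarks through an effective four-fermion interaction. Goto and Koma studied its Hamiltonian lattice versions by reflection positivity \cite{GK0,GK,GK3}. In \cite{GK}, they treated staggered fermions \cite{Susskind} with two or three flavors, and showed that long-range order leads to Nambu--Goldstone modes. They established the order itself in dimensions $\nu\ge3$ for $\mathrm{SU}(2)$, but only in dimensions $\nu\ge5$ for $\mathrm{SU}(3)$. In this paper we prove it for $\mathrm{SU}(3)$ in all dimensions $\nu\ge3$.

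The argument of \cite{GK} uses the infrared bound \cite{FSS,DLS} and the nearest-neighbor sum rule of Kennedy, Lieb and Shastry \cite{KLS}. In three dimensions, it requires the nearest-neighbor correlation of one flavor component to exceed $0.367$ in absolute value. This correlation is at most $1/4$ (Remark~\ref{rem.onebond}), so a better trial state alone cannot close the gap. We use a sum rule which involves distances up to four. Three estimates make this possible.

First, we show that neighboring sites carry conjugate representations of $\mathrm{SU}(3)$ with probability close to one. For this we apply reflection positivity to time-ordered products, using the equation of motion to express an operator on one side of a reflection plane through operators on the other side. Second, we bound the energy by a Markov chain on valence-bond configurations. Third, we prove an uncertainty relation for a site and its six neighbors. It converts the energy bound into a lower bound on the correlations in the sum rule, without any further information on the state.

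Several of the tools are classical. The cluster made of a site and its neighbors goes back to Anderson \cite{Anderson}. The valence-bond basis is familiar from \cite{LDA,Sandvik}, and our use of it rests on the variational principle of Donsker and Varadhan \cite{DV}. Uncertainty relations were used to bound structure factors from below by Pitaevskii and Stringari \cite{PS}. The treatment of the hopping term follows Lieb \cite{Lieb} and Macris and Nachtergaele \cite{MN}.

Longer-range sum rules were already proposed in \cite{KLS}. Recently, Chadha, Wang, Nosov, Scheer and Khalaf \cite{CWNSK} combined them with local positivity constraints and a certified energy bound in a computer-assisted proof of N\'eel order for the spin-$1/2$ square-lattice antiferromagnet. Our proof has the same general structure, but the model and the estimates are different.

Without hopping, the relevant sector of the $\mathrm{SU}(3)$ model is the spin-one biquadratic model, or equivalently a random loop model with loop weight three. Ueltschi's criterion \cite{Ueltschi} gives long-range order in this model for $\nu\ge5$, and Betz, Klippel and Nauth \cite{BKN} enlarged the range of parameters by combining sum rules. Other parts of the spin-one phase diagram are treated in \cite{TTI,Lees}. We know of no earlier proof for the purely biquadratic model in three dimensions.

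Two questions remain open here. We do not decide whether the $\mathrm{SU}(3)$ ground state is ordered for $\nu=2$, and we do not claim that the condition $\nu\ge3N/2$ is optimal for $N\ge4$.

Sections~\ref{sec.model} and~\ref{sec.results} contain the model and the results. Section~\ref{sec.RP} treats reflection positivity and the infrared bound. The three estimates described above occupy Sections~\ref{sec.number}, \ref{sec.energy} and~\ref{sec.star}. We prove long-range order for $\nu=3$ in Section~\ref{sec.LRO3}, and in the other cases in Section~\ref{sec.SUN}. The remaining statements are proved in Section~\ref{sec.rest}. Appendix~\ref{app.int} gives the bounds on lattice integrals.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hamiltonian of the lattice SU($N$) Nambu--Jona-Lasinio model}
\label{sec.model}

Let $\Lambda=\{-L+1,\dots,L\}^\nu$ be the discrete torus with $L\ge3$. A bond is an unordered pair of neighboring sites. We put $\epsilon_x=(-1)^{x^{(1)}+\cdots+x^{(\nu)}}$. Each site carries $N$ fermion operators $\psi_i(x)$, which form the column $\Psi(x)$. Let $\lambda^{(a)}$, $a=1,\dots,N^2-1$, be the generalized Gell-Mann matrices. They satisfy $\tr\lambda^{(a)}\lambda^{(b)}=2\delta_{ab}$, and the first three are the Pauli matrices on the first two flavors. We write
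\[
S^{(a)}(x)=\Psi^\dagger(x)\lambda^{(a)}\Psi(x),\qquad n(x)=\Psi^\dagger(x)\Psi(x),\qquad
\bS(x)\cdot\bS(y)=\sum_aS^{(a)}(x)S^{(a)}(y).
\]
For $\kappa\in\mathbb R$ and $g>0$, the Hamiltonian is
\begin{align}
H&=H_K+g\sum_{\text{bonds }\{x,y\}}\bS(x)\cdot\bS(y),\label{eq.H}\\
H_K&=i\kappa\sum_{x\in\Lambda}\sum_{\mu=1}^\nu(-1)^{\theta_\mu(x)}
\bigl[\Psi^\dagger(x)\Psi(x+e_\mu)-\Psi^\dagger(x+e_\mu)\Psi(x)\bigr],\notag
\end{align}
where $\theta_\mu(x)=x^{(1)}+\cdots+x^{(\mu-1)}+\delta_{x^{(\mu)},L}$. For $N=2,3$, this is the Hamiltonian of \cite{GK} without the symmetry-breaking field. It commutes with global $\mathrm{SU}(N)$ rotations.

Write $H_K=\sum_{x,y}t_{xy}\Psi^\dagger(x)\Psi(y)$. The product of the amplitudes $t_{xy}$ is
\begin{equation}\label{eq.flux}
-\kappa^4\ \text{ around a plaquette},\qquad (-1)^{L-1}\kappa^{2L}\ \text{ along a straight closed line}.
\end{equation}
These products and the moduli $|t_{xy}|=|\kappa|$ determine $t$ up to a gauge transformation $\Psi(x)\to e^{i\varphi_x}\Psi(x)$. Hence the thermal expectations of polynomials in $S^{(a)}(x)$ and $n(x)$ are invariant under all translations, reflections and coordinate permutations of the torus.

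The subspace $n(x)=k$ of one site is the representation $\wedge^k\mathbb C^N$. We will use the identity
\begin{equation}\label{eq.adj}
\sum_a\bigl[S^{(a)}(x),[S^{(a)}(x),S^{(b)}(x)]\bigr]=4NS^{(b)}(x).
\end{equation}
For $N=3$, the values $k=1,2$ give the representations $\mathbf 3,\bar{\mathbf 3}$, and $k=0,3$ give singlets. On $\mathbf 3$ or $\bar{\mathbf 3}$, the completeness of the Gell-Mann matrices reads
\begin{equation}\label{eq.fierz}
\sum_aS^{(a)}(x)\,X\,S^{(a)}(x)=2\tr_xX-\tfrac23X,
\end{equation}
where $\tr_x$ is the partial trace over this three-dimensional space. In particular, $\bS(x)\cdot\bS(x)\le16/3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}
\label{sec.results}

Let $\langle A\rangle=Z^{-1}\Tr Ae^{-\beta H}$ with $Z=\Tr e^{-\beta H}$. As in \cite{GK}, the order is measured by
\[
O^{(\Lambda)}=\sum_{x\in\Lambda}\epsilon_xS^{(2)}(x),\qquad
\mL(\beta)=|\Lambda|^{-1}\bigl\langle[O^{(\Lambda)}]^2\bigr\rangle^{1/2}.
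\]
The value $\beta=\infty$ refers to the ground state, that is, to the limit $\beta\to\infty$ at fixed $\Lambda$.

\begin{theorem}\label{th.main}
Let $N=3$ and $\nu\ge3$. There are positive constants $\alpha_0,\beta_0,L_0,m_0$, depending only on $\nu$, such that
\[
\mL(\beta)\ge m_0\qquad\text{whenever}\quad |\kappa|/g\le\alpha_0,\quad \beta_0\le\beta g\le\infty,\quad L\ge L_0.
\]
For $\nu=3$, one can take $m_0=0.015$.
\end{theorem}

This extends Theorems 4.1 and 4.2 of \cite{GK} from $\nu\ge5$ to $\nu\ge3$. At non-zero temperatures no further extension is possible, by the following theorem of Mermin--Wagner type.

\begin{proposition}\label{prop.MW}
If $\nu\le2$ and $\beta<\infty$, then $\mL(\beta)\to0$ as $L\to\infty$, for all $N$, $\kappa$ and $g$.
\end{proposition}

For more flavors, the nearest-neighbor sum rule with the N\'eel trial state requires $\nu$ to be of order $N^2$. We show that order $N$ is enough.

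\begin{theorem}\label{th.N}
The conclusion of Theorem~\ref{th.main} holds for $N\ge4$ and $\nu\ge3N/2$, with constants depending on $N$ and $\nu$.
\end{theorem}

Let $\omega_0$ be the infinite-volume ground state of \cite{GK}. It is obtained from the ground states of $H+mO^{(\Lambda)}$ by taking weak$^*$ limits, first $L\to\infty$ and then $m\searrow0$.

\begin{corollary}\label{cor.NG}
Let $N=3$, $\nu\ge3$ and $|\kappa|/g\le\alpha_0$. Then $\omega_0$ breaks the flavor symmetry, and there are gapless excitations above $\omega_0$ in the sense of \cite[Theorem~4.5]{GK}.
\end{corollary}

Finally, let $\mathbf J_x=(J_x^1,J_x^2,J_x^3)$ be spin-one operators on the torus $\Lambda$.

\begin{corollary}\label{cor.spin}
For $\nu\ge3$, the Gibbs state of $-\sum_{\{x,y\}}(\mathbf J_x\cdot\mathbf J_y)^2$, summed over bonds, satisfies
\[
\Bigl\langle\Bigl(\sum_{x\in\Lambda}\bigl[(J^1_x)^2-(J^2_x)^2\bigr]\Bigr)^2\Bigr\rangle\ge m_0^2|\Lambda|^2
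\]
for all sufficiently large $\beta$ and $L$.
\end{corollary}

In the proofs of the two theorems, we rescale so that $g=1$ and assume $|\kappa|\le1$. Constants $C$ do not depend on $\kappa$, $\beta$ or $L$. The symbol $o(1)$ denotes a quantity that tends to zero as $\max\{|\kappa|,1/\beta,1/L\}\to0$. It suffices to treat $\beta<\infty$, since the resulting bounds are uniform in large $\beta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reflection positivity and Gaussian domination}
\label{sec.RP}

Reflection positivity of \eqref{eq.H} was proved for $N=2,3$ in \cite{GK}. We need it for all $N$ and for time-ordered products, so we include a proof.

\subsection{Reflection positivity}
Cut the torus into halves $\Lambda_\pm$ by two parallel planes that bisect bonds, and let $r$ be the reflection. Define $t'$ by $t'_{xy}=t_{xy}$ and $t'_{rx,ry}=-t_{xy}$ for $x,y\in\Lambda_-$, and by $t'_{x,rx}=-|\kappa|$ on the bisected bonds. Then $t'$ also satisfies \eqref{eq.flux}. After a gauge transformation we may therefore assume that $t=t'$.

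Let $\mathcal F$ be the Fock space of $\Lambda_-$, with annihilation operators $a_i(x)$ represented by real matrices, and with parity operator $\mathcal P$. A bar denotes entrywise complex conjugation. We realize the fermions on $\mathcal F\otimes\mathcal F$ by
\[
\psi_i(x)=a_i(x)\otimes1,\qquad\psi_i(rx)=\mathcal P\otimes a_i^\dagger(x)\mathcal P\qquad(x\in\Lambda_-).
\]
The anti-commutation relations hold, and direct substitution gives
\[
S^{(a)}(rx)=-1\otimes\overline{S^{(a)}(x)},\qquad n(rx)=N-1\otimes n(x),
\]
together with $\psi_i^\dagger(x)\psi_i(rx)=a_i^\dagger(x)\mathcal P\otimes a_i^\dagger(x)\mathcal P$. Consequently,
\begin{equation}\label{eq.RPform}
H=H_-\otimes1+1\otimes\overline{H_-}-\sum_\alpha D_\alpha\otimes\overline{D_\alpha}.
\end{equation}
Here $H_-$ contains the bonds inside $\Lambda_-$. The $D_\alpha$ are the operators $S^{(a)}(x)$, $|\kappa|^{1/2}a_i^\dagger(x)\mathcal P$ and $|\kappa|^{1/2}\mathcal Pa_i(x)$, where $x\in\Lambda_-$ is adjacent to a cutting plane. The anti-linear multiplicative map $\vartheta(X\otimes Y)=\overline Y\otimes\overline X$ leaves $H$ invariant. We call $X\otimes1$ a \emph{left operator}.

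For $0\le t_1\le\dots\le t_k\le\beta$, put
\[
\langle A_1(t_1)\cdots A_k(t_k)\rangle=Z^{-1}\Tr\bigl[e^{-t_1H}A_1e^{-(t_2-t_1)H}A_2\cdots A_ke^{-(\beta-t_k)H}\bigr].
\]
Factors written in another order are understood to be rearranged by increasing time. H\"older's inequality for the Schatten norms gives
\begin{equation}\label{eq.holder}
|\langle A_1(t_1)\cdots A_k(t_k)\rangle|\le\prod_j\|A_j\|.
\end{equation}
As long as the order of the times is unchanged, differentiation with respect to $t_j$ replaces $A_j$ by $[A_j,H]$. A \emph{word} is a formal product $X_1(t_1)\cdots X_k(t_k)$ of left operators with $t_1<\dots<t_k$. The map $\vartheta$ acts on each factor of a word, and anti-linearly on linear combinations.

\begin{lemma}\label{lem.RP}
If $\mathbf w$ is a linear combination or an integral of words, then $\langle\mathbf w\,\vartheta\mathbf w\rangle\ge0$.
\end{lemma}

\begin{proof}
Expand the exponentials in a Dyson series with respect to the last sum in \eqref{eq.RPform}. Each trace factorizes, and we obtain
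\[
Z\langle\mathbf w\,\vartheta\mathbf w\rangle=\sum_{k\ge0}\sum_{\alpha_1,\dots,\alpha_k}\int_{0<s_1<\dots<s_k<\beta}|T_{\alpha,s}(\mathbf w)|^2\,ds.
\]
Here $T_{\alpha,s}(\mathbf w)$ is the trace over $\mathcal F$ of the time-ordered product of $\mathbf w$ and $D_{\alpha_1}(s_1),\dots,D_{\alpha_k}(s_k)$, with the evolution generated by $H_-$.
\end{proof}

\subsection{The infrared bound}
For $p$ in the dual torus $\Lambda^*$, define
\[
G(x)=\epsilon_x\langle\bS(0)\cdot\bS(x)\rangle,\qquad
\hat G(p)=\sum_xe^{ip\cdot x}G(x),\qquad
\gamma=\gamma_p=\frac1\nu\sum_{\mu=1}^\nu\cos p^{(\mu)}.
\]
The staggering factor is included in $G$, so that the order appears at $p=0$. We have $\hat G\ge0$, and $G_1:=G(e_1)\ge0$ by Lemma~\ref{lem.RP}. For a polynomial $W$, we write
\[
[W]=\frac1{|\Lambda|}\sum_{p\in\Lambda^*}W(\gamma_p)\hat G(p).
\]
Let $\bM=\sum_{|y|=1}\bS(y)$ be the sum over the neighbors of the origin. Then
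\begin{equation}\label{eq.moments}
[1]=G(0),\qquad[\gamma]=G_1=-\frac{\langle\bS(0)\cdot\bM\rangle}{2\nu},\qquad[\gamma^2]=\frac{\langle\bM\cdot\bM\rangle}{4\nu^2}.
\end{equation}
The sign $\int$ without a specified domain means $(2\pi)^{-\nu}\int_{[-\pi,\pi]^\nu}dp$.

\begin{proposition}\label{prop.IR}
Let $\nu\ge3$, and let $W$ be a polynomial that is non-negative on $[-1,1]$. Then
\begin{equation}\label{eq.sumrule}
[W]\le(N^2-1)W(1)\,(\mL)^2+\sqrt{N(N^2-1)G_1}\int W(\gamma)\sqrt{\frac{1+\gamma}{1-\gamma}}+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Put $T_x=\epsilon_xS^{(3)}(x)$, so that $T_{rx}=\vartheta T_x$. For $h:\Lambda\to\mathbb R$, let $Z(h)$ be the partition function of
\[
H+\sum_{\{x,y\}}\Bigl[(h_x-h_y)(T_x-T_y)+\tfrac12(h_x-h_y)^2\Bigr].
\]
On a bisected bond, the added terms and $-T_xT_y$ sum to
\[
-(T_x+h_x)(T_y+h_y)+\bigl(h_xT_x+\tfrac12h_x^2\bigr)+\bigl(h_yT_y+\tfrac12h_y^2\bigr).
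\]
Thus the tensor-product form \eqref{eq.RPform} persists, with the two factors depending on $h|_{\Lambda_-}$ and $h|_{\Lambda_+}$ respectively. The Dyson series and the Cauchy--Schwarz inequality give $Z(h)^2\le Z(h^-)Z(h^+)$, where $h^\pm$ is the reflection-symmetric extension of $h|_{\Lambda_\pm}$.

The function $Z(h)$ attains its maximum, since it depends only on the gradient of $h$ and tends to zero when the gradient diverges. Choose a maximizer with the fewest bonds on which $h_x\ne h_y$. If there were such a bond, reflection across it would give a maximizer with fewer of them. Hence $Z(h)\le Z(0)$.

Let $T_p=|\Lambda|^{-1/2}\sum_xe^{ip\cdot x}T_x$. The second order of this Gaussian domination bound gives
\[
\frac1\beta\int_0^\beta\langle T_{-p}(0)T_p(t)\rangle\,dt\le b_p:=\frac1{2\beta\nu(1-\gamma_p)}\qquad(p\ne0).
\]
By \cite[Theorem~3.2]{DLS} and $\coth s\le1+1/s$, such a bound implies
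\[
\langle T_{-p}T_p\rangle\le b_p+\tfrac12\sqrt{\beta b_pC_p},\qquad C_p=\langle[T_{-p},[H,T_p]]\rangle.
\]
The interaction on a bond $\{x,y\}$ commutes with $\bS(x)+\bS(y)$. Averaging over the flavor components and using \eqref{eq.adj}, we therefore find
\[
C_p\le\frac{8N\nu(1+\gamma_p)}{N^2-1}G_1+C|\kappa|.
\]
Since $\hat G(p)=(N^2-1)\langle T_{-p}T_p\rangle$, it follows that
\[
\hat G(p)\le\sqrt{N(N^2-1)G_1}\sqrt{\frac{1+\gamma_p}{1-\gamma_p}}+\frac{C(|\kappa|^{1/2}+\beta^{-1})}{1-\gamma_p}\qquad(p\ne0).
\]
Multiply by $W(\gamma_p)/|\Lambda|$ and sum over $p$. The Riemann sums converge for $\nu\ge3$, and $\hat G(0)=(N^2-1)|\Lambda|(\mL)^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Particle numbers on neighboring sites}
\label{sec.number}

In Sections~\ref{sec.number}--\ref{sec.LRO3} we take $N=3$. Let $\sigma_x=1$ if $n(x)=1$, $\sigma_x=-1$ if $n(x)=2$, and $\sigma_x=0$ otherwise.

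\begin{proposition}\label{prop.number}
For every bond $\{x,y\}$, the probability that $\sigma_x+\sigma_y\ne0$ is $o(1)$.
\end{proposition}

\begin{proof}
Choose the reflection with $x\in\Lambda_-$ and $y=rx$. Put $u=\sigma_x$ and $v=-\sigma_y$, so that $\vartheta u=v$. Fix $R\ge1$, and define
\[
f(u,v)=\begin{cases}1/R&\text{if }u=0,\\-R&\text{if }u\ne0,\ v=0,\\(u-v)/2&\text{if }u\ne0,\ v\ne0.\end{cases}
\]
The product $f(u,v)f(v,u)$ equals $-1$ if $u\ne v$, and is at most $R^{-2}$ otherwise. Thus the operator $F=f(u,v)$ satisfies
\begin{equation}\label{eq.FthetaF}
\langle F\,\vartheta F\rangle\le R^{-2}-\langle\mathbf 1_{u\ne v}\rangle.
\end{equation}
Although $F$ is not a left operator, we will approximate it by words. The constants below may depend on $R$.

Write $h=\bS(x)\cdot\bS(y)$. By \eqref{eq.fierz} and \eqref{eq.adj},
\begin{gather*}
4u^2S^{(b)}(y)=\sum_aS^{(a)}(x)S^{(b)}(x)\,h\,S^{(a)}(x)+\tfrac23S^{(b)}(x)\,h,\\
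12h=\sum_a\bigl[S^{(a)}(x),[S^{(a)}(x),h]\bigr].
\end{gather*}
The operator $v$ is a multiple of the cubic Casimir operator at $y$, and $f(0,v)$ does not depend on $v$. Hence $F$ is a polynomial in operators at $x$ and the commutators $[S^{(a)}(x),h]$. Since $\{x,y\}$ is the only bisected bond at $x$,
\[
[S^{(a)}(x),h]=[S^{(a)}(x),H]-[S^{(a)}(x),H_-\otimes1]+O(|\kappa|)
\]
in norm. Therefore $\|F-F'\|\le C|\kappa|$, where $F'$ is a linear combination of a fixed number of products $Y_1\cdots Y_k$ with $k\le k_0$. Each $Y_j$ is either a left operator or one of the commutators $[S^{(a)}(x),H]$. All $Y_j$ are even and supported near $x$, so that $\|Y_j\|+\|[Y_j,H]\|\le C$.

For $0<\delta<1$ and $t\ge0$, define a combination of words $\mathbf F(t)$ as follows. In each product, place a left operator $Y_j$ at time $t+2j\delta$. If $Y_j=[S,H]$ with $S=S^{(a)}(x)$, replace it by
\[
\delta^{-1}\bigl\{S(t+2j\delta)-S(t+(2j-1)\delta)\bigr\}.
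\]
Let $0\le t,t'\le\tau$, where $\tau+2k_0\le\beta$. If $|t-t'|>2k_0\delta$, then the time intervals used by $\mathbf F(t)$ and $\vartheta\mathbf F(t')$ are disjoint. Each difference quotient is then a time average of the commutator it replaces. By \eqref{eq.holder}, moving the insertions to $t$ and $t'$ respectively costs $O(\delta)$. Moreover, $\|[F,H]\|\le C|\kappa|$, because the interaction conserves every local particle number. Thus
\[
\bigl|\langle\mathbf F(t)\,\vartheta\mathbf F(t')\rangle-\langle F\,\vartheta F\rangle\bigr|\le C\bigl(\delta+|\kappa|(1+\tau)\bigr).
\]
For the remaining pairs $(t,t')$, the left-hand side is at most $C\delta^{-2k_0}$ by \eqref{eq.holder}. Apply Lemma~\ref{lem.RP} to $\tau^{-1}\int_0^\tau\mathbf F(t)\,dt$. With \eqref{eq.FthetaF}, this gives
\[
\langle\mathbf 1_{u\ne v}\rangle\le R^{-2}+C\bigl(\delta+\delta^{1-2k_0}\tau^{-1}+|\kappa|(1+\tau)\bigr).
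\]
Choose $R$ large, then $\delta$ small, then $\tau$ large. Finally, take $|\kappa|$ small and $\beta\ge\tau+2k_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper bound on the energy}
\label{sec.energy}

For any $N$, the entropy is at most $N|\Lambda|\log2$, and $\|H_K\|\le C|\kappa||\Lambda|$. The Gibbs variational principle therefore gives
\begin{equation}\label{eq.gibbs}
G_1\ge-\frac1{\nu|\Lambda|}\Bigl\langle\Phi,\sum_{\{x,y\}}\bS(x)\cdot\bS(y)\,\Phi\Bigr\rangle-o(1)
\end{equation}
for every unit vector $\Phi$.

For $N=3$, consider the sector with $n(x)=1$ on even sites and $n(x)=2$ on odd sites. In dual bases of $\mathbf 3$ and $\bar{\mathbf 3}$,
\begin{equation}\label{eq.Q}
\bS(x)\cdot\bS(y)=\tfrac23-2Q_{\{x,y\}},\qquad Q_{\{x,y\}}=\sum_{i,j=1}^3|ii\rangle\langle jj|\ge0.
\end{equation}
Let $\mathcal Q=\sum_bQ_b$, summed over bonds, and put $\mathcal E=\|\mathcal Q\|/(\nu|\Lambda|)$. Then \eqref{eq.gibbs} implies
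\begin{equation}\label{eq.G1E}
G_1\ge2\mathcal E-\tfrac23-o(1).
\end{equation}
The N\'eel state gives only $\mathcal E\ge1$.

\begin{proposition}\label{prop.energy}
In every dimension, $\mathcal E\ge\zeta:=(4\nu+1)/(4\nu-1)$. For $\nu=3$, one has $\mathcal E>1.1974$.
\end{proposition}

\subsection{A Markov chain of valence bonds}
A \emph{pairing} $\pi$ matches each even site with an odd site, not necessarily a neighboring one. The partner of $x$ is denoted by $x'$. A bond that belongs to $\pi$ is a \emph{dimer}, and its endpoints are \emph{covered}. If a bond $b=\{x,y\}$ is not a dimer, \emph{firing} $b$ replaces $\{x,x'\},\{y,y'\}$ by $\{x,y\},\{x',y'\}$. We denote the result by $\pi^b$, and call $b$ \emph{closing} if $x'$ and $y'$ are neighbors.

Let $|\pi\rangle$ be the tensor product of the vectors $\sum_i|ii\rangle$ over all pairs in $\pi$. Then $Q_b|\pi\rangle=3|\pi\rangle$ if $b$ is a dimer, and $Q_b|\pi\rangle=|\pi^b\rangle$ otherwise. For $E>\|\mathcal Q\|$, define
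\[
\phi(\pi)=\langle11\cdots1|(E-\mathcal Q)^{-1}|\pi\rangle.
\]
The Neumann series shows that $\phi>0$. If $\pi$ has $d(\pi)$ dimers, then
\[
E\ge3d(\pi)+\sum_{b\notin\pi}\frac{\phi(\pi^b)}{\phi(\pi)}.
\]
Consider the continuous-time Markov chain in which each bond $b\notin\pi$ fires at a rate $k_b(\pi)>0$. Insert the inequality $s\ge k(1-\log k)+k\log s$ in each term of the last sum, and average over a stationary distribution. The terms containing $\log\phi$ cancel by stationarity. Letting $E\searrow\|\mathcal Q\|$, we obtain the Donsker--Varadhan bound
\begin{equation}\label{eq.DV}
\|\mathcal Q\|\ge\mathbb E\Bigl[3d(\pi)+\sum_{b\notin\pi}k_b(1-\log k_b)\Bigr].
\end{equation}

We choose the rates as follows.
\[
\begin{array}{c|l|c}
\text{type}&\text{bond }b\notin\pi&\text{rate}\\\hline
0&\text{no endpoint covered}&\zeta\\
1&\text{one endpoint covered}&1\\
2&\text{both endpoints covered, not closing}&1/\zeta\\
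\square&\text{both endpoints covered, closing}&1
\end{array}
\]
In particular, every bond that touches a dimer has rate at most one. By averaging, we may take the stationary distribution to be invariant under the symmetries of the torus. Let $q$ be the probability that a given bond is a dimer, and let $q_0,q_1,q_2,q_\square$ be the probabilities of the four types. Counting the bonds that touch dimers gives
\begin{equation}\label{eq.count}
q+q_0+q_1+q_2+q_\square=1,\qquad q_1+2q_2+2q_\square=(4\nu-2)q.
\end{equation}
Let $\rho\ge0$ be the mean rate, per bond, of the firings of closing bonds of type $0$ or $1$. Stationarity of $d(\pi)$ gives
\begin{equation}\label{eq.stat}
\zeta q_0+\rho=q_2/\zeta.
\end{equation}
By \eqref{eq.DV} and \eqref{eq.stat}, we have $\mathcal E\ge3q+\zeta q_0+q_1+q_\square+q_2/\zeta+\rho\log\zeta$. When $q_0$ and $q_1$ are eliminated by \eqref{eq.count}, the coefficient of $q$ vanishes by the choice of $\zeta$. Hence
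\begin{equation}\label{eq.Ebound}
\mathcal E\ge\zeta+\frac{(\zeta-1)^2}{\zeta}q_2+(\zeta-1)q_\square+\rho\log\zeta.
\end{equation}
This proves the first assertion of Proposition~\ref{prop.energy}.

\subsection{Three dimensions}
Now let $\nu=3$ and $\zeta=13/11$. Let $q_*$ be the probability that a given bond is closing and of type $1$, so that $\rho\ge q_*$. We compare the stationary inflow and outflow for three local patterns.

\smallskip
(a) \emph{Parallel dimers.} Let $s$ be the probability that two given opposite sides of a plaquette are both dimers. Then $q_\square=4s$. If exactly one of these two sides is a dimer, the other fires at rate at least $1/\zeta$ and creates the pattern. If the other two sides are dimers, the pattern is created at rate at least $2$. It can be destroyed only by the $18$ bonds that touch the two dimers. Thus $2(q-s)/\zeta+2s\le18s$, and
\begin{equation}\label{eq.a}
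q_\square\ge\frac{4q}{8\zeta+1}\ge0.3826\,q.
\end{equation}

(b) \emph{A dimer next to a longer pair.} Fix a bond $b=\{x,y\}$. We count the paths $(w,x,y,z)$ such that $\{x,y\},\{w,z\}\in\pi$ and $w,z$ are not neighbors. Each such path yields two closing bonds of type $1$, and each closing bond of type $1$ arises from exactly one path. Hence the mean count is $q_*/2$. Firing $b$ when it is of type $2$ creates such a path. A path can be destroyed only by the ten bonds that touch $b$, or by the ten other bonds at $w$ and $z$. Therefore $q_2/\zeta\le10(1+\zeta)q_*/2$, and
\begin{equation}\label{eq.b}
q_*\ge\frac{121}{1560}\,q_2\ge0.0775\,q_2.
\end{equation}

(c) \emph{Two covered endpoints.} Consider the event that $b=\{x,y\}$ is of type $2$ or $\square$. Suppose first that $b$ is of type $1$, with $x$ uncovered. The five other bonds at $x$ have rate at least one. Firing any of them covers $x$ and, since the lattice is bipartite, leaves the dimer at $y$ unchanged. This gives an inflow of at least $5q_1$. Suppose next that $b$ is a dimer. Firing a closing bond that touches $b$ also leads to the event, and by symmetry this inflow equals $q_*+2q_\square$.

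To leave the event, one must fire $b$ or a bond at $x'$ or $y'$. For type $2$, the total rate of these bonds is at most $10+1/\zeta$. For type $\square$, there are only ten of them, so the total rate is at most $10$. Thus
\[
5q_1+q_*+2q_\square\le(10+1/\zeta)q_2+10q_\square.
\]
With \eqref{eq.count} and \eqref{eq.b}, this yields
\begin{equation}\label{eq.c}
50q\le20.77\,q_2+18\,q_\square.
\end{equation}

\smallskip
It follows from \eqref{eq.a} and \eqref{eq.c} that
\begin{equation}\label{eq.LP}
Aq_2+Bq_\square\ge(2.075A+0.3826B)\,q\qquad\text{for }0\le A\le B.
\end{equation}
From \eqref{eq.count}, \eqref{eq.stat}, \eqref{eq.b} and \eqref{eq.LP}, we get
\[
11q-1=(1-\zeta^{-2})q_2+q_\square+\rho/\zeta\ge0.349\,q_2+q_\square\ge1.106\,q.
\]
Hence $q\ge0.101$. Since $\log\zeta>0.167$, the bound \eqref{eq.Ebound} now gives
\[
\mathcal E\ge\frac{13}{11}+0.0409\,q_2+0.1818\,q_\square\ge\frac{13}{11}+0.1544\,q>1.1974.
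\]
This completes the proof of Proposition~\ref{prop.energy}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An uncertainty relation on seven sites}
\label{sec.star}

In this section $N=\nu=3$. We set
\[
c=\tfrac3{16}G_1,\qquad V(\gamma)=1.1\,\gamma^2+0.28\,\gamma-0.03.
\]
All decimals in the definition of $V$ and in \eqref{eq.starineq} below are exact.

\begin{proposition}\label{prop.star}
One has $\frac3{16}[V^2]\ge5.56\,c-1.512-o(1)$.
\end{proposition}

\subsection{The representations}
The \emph{star} consists of the origin and its six neighbors. Put
\[
\mathcal C=\tfrac14\,\bM\cdot\bM,\qquad\mathcal K=-\tfrac12\,\bS(0)\cdot\bM.
\]
By \eqref{eq.moments}, $\langle\mathcal C\rangle=48\cdot\frac3{16}[\gamma^2]$ and $\langle\mathcal K\rangle=16c$.

Call the particle numbers on the star \emph{regular} if the center carries $\bar{\mathbf 3}$ and all neighbors carry $\mathbf 3$, or conversely. We describe the first case. The second has the conjugate representations and the same numerical data.

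The irreducible representation with Dynkin labels $(j,k)$ has dimension $(j+1)(k+1)(j+k+2)/2$ and Casimir value $\frac43(j^2+k^2+jk+3j+3k)$. The neighbors decompose into the seven types $R=(j,k)$ listed in Table~\ref{tab}. The product $\bar{\mathbf 3}\otimes R$ has the components $(j-1,k)$, $(j+1,k-1)$ and $(j,k+1)$, where those with a negative label are omitted. We number them $R_1,R_2,\dots$ in this order.

Let $\Pi_R$ be the projection onto the isotypic subspace of type $R$ for the neighbors. Let $\Pi_{R,i}\le\Pi_R$ be the projection onto the total representation $R_i$. On its range, $\mathcal C$ and $\mathcal K$ are constants determined by the Casimir values. Schur's lemma gives
\begin{equation}\label{eq.partial}
\tr_0\Pi_{R,i}=w_i\Pi_R,\qquad w_i=\frac{\dim R_i}{\dim R}.
\end{equation}

For each $R$, take the real antisymmetric matrix $(b_{ij})$ specified in Table~\ref{tab}, and define
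\[
B^{(a)}=\sum_R\sum_{i,j}b_{ij}\,\Pi_{R,i}S^{(a)}(0)\Pi_{R,j}.
\]
We set $B^{(a)}=0$ for irregular particle numbers. These operators are anti-hermitian, even, and supported on the star. They transform in the adjoint representation under rotations of the star. Define
\[
\mathcal W=\frac3{16}\sum_a\Bigl([B^{(a)},S^{(a)}(0)]+B^{(a)}B^{(a)}\Bigr).
\]
By \eqref{eq.fierz} and \eqref{eq.partial},
\[
\sum_aS^{(a)}(0)\Pi_{R,j}S^{(a)}(0)=2w_j\Pi_R-\tfrac23\Pi_{R,j}.
\]
It follows that $\mathcal W$ acts on the range of $\Pi_{R,i}$ as the constant
\begin{equation}\label{eq.Wi}
\mathcal W_i=\frac38\sum_jw_j\,(2b_{ij}-b_{ij}^2).
\end{equation}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{cccc|ccrrr}
R&\dim R&\mathcal C&b_{12},b_{13},b_{23}&R_i&\dim R_i&\mathcal K&\mathcal W_i&0.3055\mathcal K-0.055\mathcal C\\\hline
(6,0)&28&18&1&(5,0)&21&6&0.8437&0.8430\\
&&&&(6,1)&63&-2&-0.8438&-1.6010\\\hline
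(4,1)&35&12&1,\ 1,\ \frac14&(3,1)&24&5&0.8678&0.8675\\
&&&&(5,0)&21&0&-0.4902&-0.6600\\
&&&&(4,2)&60&-2&-0.8980&-1.2710\\\hline
(2,2)&27&8&\frac23,\ \frac23,\ \frac13&(1,2)&15&4&0.8148&0.7820\\
&&&&(3,1)&24&1&-0.0463&-0.1345\\
&&&&(2,3)&42&-2&-0.6297&-1.0510\\\hline
(3,0)&10&6&\frac{10}{11}&(2,0)&6&4&0.8925&0.8920\\
&&&&(3,1)&24&-1&-0.5951&-0.6355\\\hline
(0,3)&10&6&\frac12&(1,2)&15&2&0.4218&0.2810\\
&&&&(0,4)&15&-2&-0.7032&-0.9410\\\hline
(1,1)&8&3&\frac25,\ \frac35,\ \frac14&(0,1)&3&3&0.7706&0.7515\\
&&&&(2,0)&6&1&0.1726&0.1405\\
&&&&(1,2)&15&-1&-0.3776&-0.4705\\\hline
(0,0)&1&0&&(0,1)&3&0&0&0
\end{array}
\]
\caption{The regular sectors of the star. The values $\mathcal W_i$ are computed from \eqref{eq.Wi} and rounded down. The last column is exact.}
\label{tab}
\end{table}

The last two columns of Table~\ref{tab} show that
\begin{equation}\label{eq.starineq}
\mathcal W\ge0.3055\,\mathcal K-0.055\,\mathcal C
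\end{equation}
for regular particle numbers. This inequality also holds if the center is a singlet, because then $\mathcal W=\mathcal K=0$. All other configurations have total probability $o(1)$ by Proposition~\ref{prop.number}. The three operators are bounded and commute with the particle numbers. Therefore,
\begin{equation}\label{eq.Wexp}
\langle\mathcal W\rangle\ge4.888\,c-2.64\cdot\tfrac3{16}[\gamma^2]-o(1).
\end{equation}

\subsection{Proof of Proposition~\ref{prop.star}}
Let $f$ be the real function on $\Lambda$ with Fourier transform
\[
\hat f=1.2-V(\gamma)=1.23-0.28\,\gamma-1.1\,\gamma^2,
\]
and put $X^{(a)}=\sum_xf(x)\epsilon_xS^{(a)}(x)$. Then $\sum_a\langle(X^{(a)})^2\rangle=[\hat f^2]$. The function $f$ is constant on the neighbors of the origin, and
\[
f(0)+f(e_1)=1.23-\frac{1.1+0.28}{6}=1.
\]
Hence
\[
X^{(a)}=S^{(a)}(0)-f(e_1)\bigl(S^{(a)}(0)+M^{(a)}\bigr)+Y^{(a)},
\]
where $Y^{(a)}$ is supported outside the star. Both $Y^{(a)}$ and the generator $S^{(a)}(0)+M^{(a)}$ commute with the component $B^{(a)}$ that has the same index. Thus $[B^{(a)},X^{(a)}]=[B^{(a)},S^{(a)}(0)]$, and
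\begin{equation}\label{eq.uncert}
0\le\frac3{16}\sum_a\bigl\langle(X^{(a)}+B^{(a)})^\dagger(X^{(a)}+B^{(a)})\bigr\rangle
=\tfrac3{16}[\hat f^2]-\langle\mathcal W\rangle.
\end{equation}
Combine this with \eqref{eq.Wexp} and the polynomial identity
\[
\hat f^2+2.64\,\gamma^2=V^2+1.512-0.672\,\gamma.
\]
Since $\frac3{16}[\gamma]=c$ and $\frac3{16}[1]\le1$, the proposition follows.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Long-range order in three dimensions}
\label{sec.LRO3}

We can now prove Theorem~\ref{th.main} for $\nu=3$. For even $j$, let
\[
I_j=\int\frac{\gamma^j}{\sqrt{1-\gamma^2}}.
\]
The distribution of $\gamma$ is symmetric, and
\[
V^2=1.21\,\gamma^4+0.616\,\gamma^3+0.0124\,\gamma^2-0.0168\,\gamma+0.0009.
\]
Hence
\[
\int V^2\sqrt{\frac{1+\gamma}{1-\gamma}}=1.826\,I_4-0.0044\,I_2+0.0009\,I_0.
\]
We have $I_0-I_2=\int\sqrt{1-\gamma^2}\le1$. Lemma~\ref{lem.int} gives $I_2>0.2$ and $I_4<0.1308$. Thus the integral is less than
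\[
1.826\cdot0.1308+0.0009-0.0035\cdot0.2<0.2391.
\]
Apply Proposition~\ref{prop.IR} with $W=V^2$, and multiply by $3/16$. Using Proposition~\ref{prop.star} and $V(1)=1.35$, we obtain
\begin{equation}\label{eq.final}
\tfrac32(1.35)^2\,(\mL)^2\ge5.56\,c-1.512-0.2391\cdot3\sqrt{c/2}-o(1).
\end{equation}
By \eqref{eq.G1E} and Proposition~\ref{prop.energy},
\[
c\ge\tfrac38\bigl(1.1974-\tfrac13\bigr)-o(1)=0.324025-o(1).
\]
So $c\ge0.324$ once $|\kappa|$, $1/\beta$ and $1/L$ are small enough. The explicit function of $c$ in \eqref{eq.final} is increasing on this range. At $c=0.324$ it exceeds
\[
0.28944-0.2391\cdot1.2075>0.0007.
\]
Consequently $(\mL)^2\ge2.5\times10^{-4}-o(1)$, which proves the assertion with $m_0=0.015$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higher dimensions and the case of SU($N$) symmetry}
\label{sec.SUN}

In the remaining cases, the weight $W=\gamma^2$ suffices, and we need no information on the particle numbers. Put
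\[
\ell_k=\frac{k(N-k)}N,\qquad\ell=\max_k\ell_k=\frac{\lfloor N^2/4\rfloor}{N}.
\]

\begin{lemma}\label{lem.casimir}
For every $\tau\ge N/2$, the following inequality holds on the whole Fock space:
\[
\bM\cdot\bM\ge-(2\tau-N)\,\bS(0)\cdot\bM-2\ell\tau^2.
\]
\end{lemma}

\begin{proof}
We may fix $n(0)=k$ with $0<k<N$, since otherwise $\bS(0)=0$. We may also assume that $\bM$ generates an irreducible representation with highest weight $\xi$. We regard weights as vectors in $\mathbb R^N$ whose coordinates sum to zero. If $2\varrho$ is the sum of the positive roots, then $\bM\cdot\bM=2(|\xi|^2+2\varrho\cdot\xi)$.

Let $\omega$ be the highest weight of $\wedge^{N-k}\mathbb C^N$. Then $|\omega|^2=\ell_k$ and $2\varrho\cdot\omega=N\ell_k$. Each component of the tensor product with $\wedge^k\mathbb C^N$ has highest weight $\xi-\eta$, where $\eta$ is a permutation of $\omega$. Subtracting the Casimir values, we find on this component that
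\begin{equation}\label{eq.SM}
-\bS(0)\cdot\bM=2(\xi+\varrho)\cdot\eta+N\ell_k\le2\xi\cdot\omega+2N\ell_k.
\end{equation}
The vector $N\omega$ is a sum of distinct positive roots, so $2\varrho\cdot\xi\ge N\xi\cdot\omega$. Together with $|\xi-(\tau-N)\omega|^2\ge0$, this gives
\[
\bM\cdot\bM\ge2(2\tau-N)\,\xi\cdot\omega-2(\tau-N)^2\ell_k.
\]
Now insert \eqref{eq.SM} and use $\ell_k\le\ell$.
\end{proof}

Write $G_1=2\ell y$. Consider the N\'eel state that fills the first $\lfloor N/2\rfloor$ flavors on even sites and the other flavors on odd sites. By \eqref{eq.gibbs}, it gives $y\ge1-o(1)$. In the cases under consideration, we may therefore take $\tau=2\nu y$ in Lemma~\ref{lem.casimir}. With \eqref{eq.moments}, we obtain
\[
[\gamma^2]\ge2\ell y\Bigl(y-\frac N{2\nu}\Bigr).
\]
Since $N\ell\ge(N^2-1)/4$, Proposition~\ref{prop.IR} yields
\begin{equation}\label{eq.criterion}
(N^2-1)(\mL)^2\ge2\ell\sqrt y\,\Bigl\{\sqrt y\Bigl(y-\frac N{2\nu}\Bigr)-\sqrt2\,NI_2\Bigr\}-o(1).
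\end{equation}
It remains to bound the expression in braces from below by a positive constant. It is increasing in $y$ on the relevant range.

\begin{proof}[Proof of Theorem~\ref{th.main} for $\nu\ge4$]
Here $\ell=2/3$. By \eqref{eq.G1E} and Proposition~\ref{prop.energy}, we have $y\ge1+3/(4\nu-1)-o(1)$. We use the bounds on $I_2$ from Lemma~\ref{lem.int}. For $\nu=4$,
\[
\sqrt{1.2}\,(1.2-0.375)>0.90>0.88>3\sqrt2\cdot0.207.
\]
For $\nu\ge5$, the first term in the braces is at least $1-3/(4\nu)-o(1)\ge0.85-o(1)$, while $3\sqrt2\cdot0.175<0.75$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.N}]
Here $\nu\ge6$ and $N/(2\nu)\le1/3$. By Lemma~\ref{lem.int}, the expression in braces is at least $\frac23-\frac{\sqrt2}{3}\cdot1.28-o(1)\ge0.06-o(1)$.
\end{proof}

\begin{remark}\label{rem.onebond}
For $N=\nu=3$, one has $\xi\cdot\omega\le4$ in \eqref{eq.SM}. Hence $G_1\le2$, and the correlation $G_1/8$ of one component is at most $1/4$. The criterion of \cite[Sect.~6]{GK} requires $G_1/8>3K_3^2$, where $K_3=0.3498\ldots$ is the integral used there. It therefore cannot be satisfied.
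\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Low dimensions, Nambu--Goldstone modes and the spin-one model}
\label{sec.rest}

\begin{proof}[Proof of Proposition~\ref{prop.MW}]
We use the complex rotation argument of Koma and Tasaki \cite{KT92}. For $x\ne y$, let $A=\psi_1^\dagger(x)\psi_2(x)\psi_2^\dagger(y)\psi_1(y)$. By symmetry, $\langle A\rangle=\frac12\langle S^{(2)}(x)S^{(2)}(y)\rangle$. Let $\varphi$ be a real function whose differences across bonds are at most one, and put $\Gamma=\exp\sum_z\varphi_zS^{(3)}(z)$. Then
\[
\Gamma A\Gamma^{-1}=e^{2(\varphi_x-\varphi_y)}A.
\]
The hermitian part of $\Gamma H\Gamma^{-1}$ differs from $H$ in norm by at most $C\|\nabla\varphi\|_2^2$, where $C$ may now depend on $\kappa$ and $g$. The inequality $\|e^X\|_1\le\Tr e^{(X+X^\dagger)/2}$ \cite[Theorem~IX.3.1]{Bhatia} gives
\[
|\langle A\rangle|\le\exp\bigl[-2(\varphi_y-\varphi_x)+C\beta\|\nabla\varphi\|_2^2\bigr].
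\]
Let $D$ be the graph distance between $x$ and $y$. Take $\varphi_z=\delta\log(1+\min\{\operatorname{dist}(z,x),D\})$ with $0<\delta<1$. For $\nu\le2$, one has $\|\nabla\varphi\|_2^2\le C\delta^2\log(1+D)$. If $\delta$ is small enough, it follows that $|\langle A\rangle|\le(1+D)^{-\delta}$ uniformly in $L$. Summation over $x$ and $y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.NG}]
By the Koma--Tasaki theorem \cite{KT93}, the ground-state long-range order of Theorem~\ref{th.main} implies that $\omega_0$ has a non-zero staggered magnetization. Goto and Koma \cite[Sect.~9]{GK} deduce from a non-zero magnetization that there are states orthogonal to the ground state with arbitrarily small energy. Their assumption $\nu\ge5$ is used only to obtain the long-range order.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.spin}]
In the Cartesian basis of spin one, $(\mathbf J_x\cdot\mathbf J_y)^2=1+Q_{\{x,y\}}$ and $(J_x^2)^2-(J_x^1)^2=\lambda^{(3)}$. By \eqref{eq.Q}, the model is thus the restriction of \eqref{eq.H}, with $\kappa=0$ and $g=1/2$, to the sector of Section~\ref{sec.energy}, up to an additive constant. The operator $(J_x^2)^2-(J_x^1)^2$ corresponds to $\epsilon_xS^{(3)}(x)$. The restricted Hamiltonian is invariant under the symmetries of the torus and has the form \eqref{eq.RPform}. All stars are regular, so Proposition~\ref{prop.number} is not needed. The rest of the proof of Theorem~\ref{th.main} applies without change.
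\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Lattice integrals}
\label{app.int}

\begin{lemma}\label{lem.int}
For $\nu=3$, one has $I_2>0.2$ and $I_4<0.1308$. Moreover, $I_2<0.207$ for $\nu=4$, $I_2<0.175$ for $\nu\ge5$, and $2\nu I_2<1.28$ for $\nu\ge6$.
\end{lemma}

\begin{proof}
Let $P_n=P_n(\nu)=\int\gamma^{2n}$ be the probability that simple random walk is at its starting point after $2n$ steps. Put $a_n=4^{-n}\binom{2n}n$. Then
\[
I_{2j}=\sum_{n\ge0}a_nP_{n+j},\qquad P_1=\frac1{2\nu},\qquad P_2=\frac{3(2\nu-1)}{8\nu^3}.
\]
An average of $\nu+1$ cosines is the mean of its averages over $\nu$ terms. Hence $P_n(\nu)$ is non-increasing in $\nu$ by Jensen's inequality. Also, $a_n^2(n+\frac14)$ increases to $1/\pi$.

\smallskip
\emph{Three dimensions.} We have $I_2\ge P_1+P_2/2>0.2$. Next, $P_n=a_ns_n$, where
\[
9^ns_n=\sum_{i+j+k=n}\Bigl(\frac{n!}{i!\,j!\,k!}\Bigr)^2=1,\ 3,\ 15,\ 93,\ 639,\ 4653\qquad(n=0,\dots,5).
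\]
These sums satisfy a classical recurrence (see \cite{BNSW}), which can be written as
\[
9n^2s_n=(10n^2-10n+3)s_{n-1}-(n-1)^2s_{n-2}.
\]
We claim that $s_n/s_{n-1}\le(4n-3)/(4n+1)$ for $n\ge2$. Equality holds for $n=2$. If the claim holds for $n-1$, then
\begin{align*}
9n^2\frac{s_n}{s_{n-1}}&\le10n^2-10n+3-(n-1)^2\frac{4n-3}{4n-7}\\
&=9n^2\frac{4n-3}{4n+1}-\frac{18}{(4n-7)(4n+1)},
\end{align*}
which proves it for $n$. Thus $(n+\frac14)s_n\le\frac{17}4s_4<0.414$ for $n\ge4$.

In the series $I_4=\sum_{n\ge2}a_{n-2}a_ns_n$, the terms with $n\le5$ sum to less than
\[
0.069445+0.019934+0.009987+0.006061=0.105427.
\]
By convexity, the remaining terms sum to at most
\begin{align*}
\frac{0.414}\pi\sum_{n\ge6}\frac1{(n+\frac14)^{3/2}(n-\frac74)^{1/2}}
&\le\frac{0.414}\pi\int_{23/4}^\infty\frac{dt}{t^{3/2}(t-2)^{1/2}}\\
&=\frac{0.414}{\pi}\Bigl(1-\sqrt{\tfrac{15}{23}}\Bigr)<0.025359.
\end{align*}
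Hence $I_4<0.1308$.

\smallskip
\emph{Dimensions $\nu\ge4$.} Since $a_n\le a_{n-1}$,
\[
\sum_{n\ge2}a_nP_{n+1}(\nu)\le\sum_{n\ge2}a_{n-1}P_{n+1}(3)<0.1308-\frac5{72}<0.0614.
\]
Therefore $I_2<P_1+P_2/2+0.0614$. This gives the stated bounds for $\nu=4$ and $\nu\ge5$.

\smallskip
\emph{Dimensions $\nu\ge6$.} Integration by parts gives
\[
\nu P_{n+1}=(2n+1)\int\gamma^{2n}\,\frac1\nu\sum_{\mu}\sin^2p^{(\mu)}.
\]
The integral $\int\gamma^{2n}\cos2p^{(\mu)}$ is a transition probability, hence non-negative. Also, $\nu^{-1}\sum_\mu\sin^2p^{(\mu)}\le1-\gamma^2$. These two facts yield, respectively,
\[
2\nu P_{n+1}\le(2n+1)P_n,\qquad(\nu+2n+1)P_{n+1}\le(2n+1)P_n.
\]
For $\nu=6$, the second relation holds with equality for the even moments of the density $\frac{15}{16}(1-t^2)^2$ on $[-1,1]$. Its second moment is $1/7$, while $P_1(6)=1/12$. Hence, for $n\ge1$, $P_n(6)$ is at most $7/12$ times the moment of order $2n$ of this density. Using the first relation and $\sum_n(2n+1)a_nt^{2n}=(1-t^2)^{-3/2}$, we conclude that
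\[
2\nu I_2\le\sum_{n\ge0}(2n+1)a_nP_n(6)\le1+\frac7{12}\Bigl(\frac{15\pi}{32}-1\Bigr)<1.28.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Anderson} P.~W.~Anderson, Limits on the energy of the antiferromagnetic ground state, {\it Phys. Rev.} {\bf 83}, 1260 (1951).

\bibitem{BKN} V.~Betz, A.~Klippel and J.~Nauth, Improved bounds for connection probabilities in random loop models, arXiv:2503.17857.

\bibitem{Bhatia} R.~Bhatia, Matrix Analysis, Graduate Texts in Mathematics {\bf 169}, Springer (1997).

\bibitem{BNSW} J.~M.~Borwein, D.~Nuyens, A.~Straub and J.~Wan, Some arithmetic properties of short random walk integrals, {\it Ramanujan J.} {\bf 26}, 109--132 (2011).

\bibitem{CWNSK} N.~Chadha, T.~Wang, P.~A.~Nosov, M.~G.~Scheer and E.~Khalaf, Establishing N\'eel order in the square-lattice antiferromagnetic Heisenberg model: a bootstrap proof, arXiv:2611.03241.

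\bibitem{DV} M.~D.~Donsker and S.~R.~S.~Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, {\it Proc. Natl. Acad. Sci. USA} {\bf 72}, 780--783 (1975).

\bibitem{DLS} F.~J.~Dyson, E.~H.~Lieb and B.~Simon, Phase transitions in quantum spin systems with isotropic and nonisotropic interactions, {\it J. Stat. Phys.} {\bf 18}, 335--383 (1978).

\bibitem{FSS} J.~Fr\"ohlich, B.~Simon and T.~Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, {\it Commun. Math. Phys.} {\bf 50}, 79--95 (1976).

\bibitem{GK0} Y.~Goto and T.~Koma, Spontaneous mass generation and chiral symmetry breaking in a lattice Nambu--Jona-Lasinio model, {\it Commun. Math. Phys.} {\bf 404}, 1463--1493 (2023).

\bibitem{GK} Y.~Goto and T.~Koma, Nambu--Goldstone modes in a lattice Nambu--Jona-Lasinio model with multi flavor symmetries, arXiv:2310.15922.

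\bibitem{GK3} Y.~Goto and T.~Koma, Violation of parity and flavor symmetries in a Nambu--Jona-Lasinio model, arXiv:2412.19244.

\bibitem{KLS} T.~Kennedy, E.~H.~Lieb and B.~S.~Shastry, Existence of N\'eel order in some spin-1/2 Heisenberg antiferromagnets, {\it J. Stat. Phys.} {\bf 53}, 1019--1030 (1988).

\bibitem{KT92} T.~Koma and H.~Tasaki, Decay of superconducting and magnetic correlations in one- and two-dimensional Hubbard models, {\it Phys. Rev. Lett.} {\bf 68}, 3248--3251 (1992).

\bibitem{KT93} T.~Koma and H.~Tasaki, Symmetry breaking in Heisenberg antiferromagnets, {\it Commun. Math. Phys.} {\bf 158}, 191--214 (1993).

\bibitem{Lees} B.~Lees, Existence of N\'eel order in the $S=1$ bilinear-biquadratic Heisenberg model via random loops, arXiv:1507.04942.

\bibitem{LDA} S.~Liang, B.~Dou\c{c}ot and P.~W.~Anderson, Some new variational resonating-valence-bond-type wave functions for the spin-1/2 antiferromagnetic Heisenberg model on a square lattice, {\it Phys. Rev. Lett.} {\bf 61}, 365--368 (1988).

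\bibitem{Lieb} E.~H.~Lieb, Flux phase of the half-filled band, {\it Phys. Rev. Lett.} {\bf 73}, 2158--2161 (1994).

\bibitem{MN} N.~Macris and B.~Nachtergaele, On the flux phase conjecture at half-filling: an improved proof, {\it J. Stat. Phys.} {\bf 85}, 745--761 (1996).

\bibitem{NJL} Y.~Nambu and G.~Jona-Lasinio, Dynamical model of elementary particles based on an analogy with superconductivity. I, {\it Phys. Rev.} {\bf 122}, 345--358 (1961).

\bibitem{PS} L.~Pitaevskii and S.~Stringari, Uncertainty principle, quantum fluctuations, and broken symmetries, {\it J. Low Temp. Phys.} {\bf 85}, 377--388 (1991).

\bibitem{Sandvik} A.~W.~Sandvik, Ground state projection of quantum spin systems in the valence-bond basis, {\it Phys. Rev. Lett.} {\bf 95}, 207203 (2005).

\bibitem{Susskind} L.~Susskind, Lattice fermions, {\it Phys. Rev. D} {\bf 16}, 3031--3039 (1977).

\bibitem{TTI} K.~Tanaka, A.~Tanaka and T.~Idogaki, Long-range order in the ground state of the $S=1$ isotropic bilinear-biquadratic exchange Hamiltonian, {\it J. Phys. A} {\bf 34}, 8767--8780 (2001).

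\bibitem{Ueltschi} D.~Ueltschi, Random loop representations for quantum spin systems, {\it J. Math. Phys.} {\bf 54}, 083301 (2013).

\end{thebibliography}
\end{document}
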